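\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\F}{\mathbb F}
\newcommand{\Ab}{\mathbb A}
\newcommand{\CC}{\mathsf C}
\newcommand{\CFL}{\mathsf{CFL}}
\newcommand{\HFL}{\mathsf{HFL}}
\newcommand{\HF}{\mathsf{HF}}
\newcommand{\Links}{\mathsf{Links}}
\newcommand{\LL}{\mathcal L}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\ws}{\mathbf w}
\newcommand{\zs}{\mathbf z}
\newcommand{\Ws}{\mathbf W}
\newcommand{\Zs}{\mathbf Z}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\Sq}{\mathsf S}
\newcommand{\Tq}{\mathsf T}
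\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\Id}{\mathrm{Id}}

\title{The link Floer complex is a TQFT\\ for undecorated link cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the link Floer chain complex, with one variable for each $\ws$ basepoint and a common variable $v$ for the $\zs$ basepoints, is functorial up to $\F[v]$-linear homotopy under undecorated link cobordisms whose components all reach the outgoing link. Eftekhary had constructed an undecorated theory on a submodule of link Floer homology, formed by the multiples of $v$ in the kernel of the basepoint action. We prove that his maps are independent of the decoration on the whole kernel, and on no larger submodule. We also show that these theories do not extend to cobordisms which cap off a component, and we determine how Zemke's maps depend on an arbitrary dividing set.
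\end{abstract}

\tableofcontents

\section{Introduction}

Floer homology for knots was introduced by Ozsv\'ath and Szab\'o \cite{OS-knot} and by Rasmussen \cite{Ras}, and was extended to links in \cite{OS-link}. With coefficients in $\F=\mathbb Z/2$, which we use throughout, it is a natural invariant of links with basepoints \cite{JTZ}. Maps for link cobordisms were constructed by Juh\'asz \cite{Juh}, by Alishahi and Eftekhary \cite{AE} and by Zemke \cite{Z-tqft}. They all require a decoration of the surface, and the decoration matters: moving the basepoints once around a knot can act non-trivially \cite{Sar,Z-quasi}. Eftekhary \cite{Ef} found submodules of link Floer homology on which the decoration can be forgotten. We show that, over a suitable ground ring, it can be forgotten on the entire chain complex.

\begin{defn}
A \emph{link} $(Y,L)$ is an oriented link $L$ which meets every component of a closed, oriented, possibly empty $3$-manifold $Y$. A \emph{link cobordism} $(X,S):(Y,L)\to(Y',L')$ is a smooth, compact, oriented pair with boundary $-(Y,L)\amalg(Y',L')$, where the properly embedded surface $S$ meets every component of $X$. We take cobordisms up to diffeomorphism relative to the boundary. Those for which every component of $S$ meets $L'$ form a category $\Links^+$. It contains the category $\Links$ of \cite{Ef}, in which every component of $S$ meets both $L$ and $L'$.
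\end{defn}

By a \emph{TQFT} with values in an additive category we mean objects $\ZZ(Y,L,\fs)$ for $\fs\in\Spinc(Y)$ and morphisms $\ZZ(X,S,\ft)$ for $\ft\in\Spinc(X)$, such that products give identities and
\begin{equation}\label{eq:comp}
\ZZ(X_2,S_2,\ft_2)\circ\ZZ(X_1,S_1,\ft_1)=\sum_{\ft|_{X_1}=\ft_1,\ \ft|_{X_2}=\ft_2}\ZZ(X_1\cup X_2,S_1\cup S_2,\ft),
\end{equation}
with finitely many non-zero terms. For surfaces in $[0,1]\times S^3$ this is simply a functor.

A \emph{pointing} $\LL=(L,\ws,\zs)$ of $L$ is a choice of finitely many basepoints of two alternating types, with both types present on each component. Let $\CC(Y,\LL,\fs)$ be the link Floer complex over
\[
R_\LL=\F[v][u_w: w\in\ws],
\]
in which a disk $\phi$ has weight $v^{n_\zs(\phi)}\prod_w u_w^{n_w(\phi)}$. An \emph{arc system} on a cobordism $(X,S)$ in $\Links^+$ is a finite union $A\subset S$ of disjoint properly embedded arcs from $L$ to $L'$ which meets every component of $L$. It \emph{goes from $\LL$ to $\LL'$} if $A\cap L=\ws$ and $A\cap L'\subset\ws'$. Zemke's construction then gives a chain map
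\[
F_{X,S,A,\ft}:\CC(Y,\LL,\ft|_Y)\to\CC(Y',\LL',\ft|_{Y'});
\]
see Section~\ref{sec:arcs}. The decorations of \cite{Ef} are arc systems with $A\cap L'=\ws'$. Our main result is the following.

\begin{thm}\label{thm:main}
The complexes $\CC(Y,\LL,\fs)$ for the different pointings of $L$ are canonically homotopy equivalent over $\F[v]$, and define a complex $\CC(Y,L,\fs)$. For every $(X,S)$ in $\Links^+$ and $\ft\in\Spinc(X)$, the maps $F_{X,S,A,\ft}$ for all pointings and all arc systems define the same $\F[v]$-linear homotopy class
\[
F_{X,S,\ft}:\CC(Y,L,\ft|_Y)\to\CC(Y',L',\ft|_{Y'}).
\]
This is a TQFT on $\Links^+$ with values in the homotopy category of $\F[v]$-complexes, and it takes disjoint unions to tensor products. Each component $K$ of $L$ gives an endomorphism $u_K$ of $\CC(Y,L,\fs)$, and $u_{K'}F_{X,S,\ft}\simeq F_{X,S,\ft}\,u_K$ whenever $K\subset L$ and $K'\subset L'$ lie on the same component of $S$.
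\end{thm}

For a knot, $\CC$ is the full knot Floer complex. Setting $v=0$ shows that the minus version of link Floer homology from \cite{OS-link} is a TQFT for undecorated cobordisms.

To compare with \cite{Ef}, put $\Ab^-=\F[u,v]$, $\Ab^\circ=\Ab^-/(u)$ and $\Ab^\wedge=\Ab^-/(u,v)$. For $\star\in\{-,\circ,\wedge\}$, sending every $u_w$ to $u$ gives complexes $\CFL^\star=\CC\otimes_{R_\LL}\Ab^\star$ with homology $\HFL^\star$, and maps $\ff_{X,S,A,\ft}$ between them. Each $w\in\ws$ acts on these complexes by a chain map $\Phi_w$. Eftekhary considers the modules
\[
\HF^\star=\bigcap_{w\in\ws}\ker\big(\Phi_w:\HFL^\star\to\HFL^\star\big)\qquad\text{and}\qquad \HF^\star_{\mathrm{weak}}=\HF^\star\cap v\,\HFL^\star,
\]
which do not depend on the pointing. His main theorem \cite[Theorems 1.2 and 1.3]{Ef} says that, for cobordisms in $\Links$, the maps are independent of the decoration on $\HF^\star_{\mathrm{weak}}$. On $\HF^\star$ he proves this only for concordances. He remarks that in general the maps on $\HF^\star$ seem to depend on the decoration, although he has no example. There is in fact none.

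\begin{thm}\label{thm:kernel}
For $\star=-,\circ,\wedge$ and every $(X,S)$ in $\Links^+$, the maps $\ff_{X,S,A,\ft}$ restrict to an $\Ab^\star$-homomorphism
\[
\fg^\star_{X,S,\ft}:\HF^\star(Y,L,\ft|_Y)\to\HF^\star(Y',L',\ft|_{Y'})
\]
which is independent of $A$ and of the pointings. These homomorphisms form a TQFT on $\Links^+$. If $A$ and $B$ both go from $\LL$ to $\LL'$, there are $\F[u,v]$-linear chain maps $G_w$ such that, on $\CFL^-$,
\begin{equation}\label{eq:difference}
\ff_{X,S,A,\ft}+\ff_{X,S,B,\ft}\simeq\sum_{w\in\ws}G_w\Phi_w\qquad\text{over }\F[u,v].
\end{equation}
If $|\ws|=1$, the two maps are homotopic over $\F[u^2,v]$.
\end{thm}

For $\star=\circ,\wedge$ one may sum over $\ft$ as in \cite{Ef}, which gives functors on $\Links^+$. Note that the weak groups vanish identically for $\star=\wedge$.

Three restrictions remain: the ground ring in Theorem~\ref{thm:main}, the passage to the kernel in Theorem~\ref{thm:kernel}, and the condition that $S$ reach $L'$. None of them can be dropped.

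\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item[(a)] For every pointed link $(Y,\LL)$ and $w_0\in\ws$, there is a cobordism in $\Links$ with two arc systems from $\LL$ to $\LL$ whose maps on $\CFL^-$ are $0$ and $\Phi_{w_0}$. Hence $\HF^\star$ is exactly the set of classes in $\HFL^\star$ whose images never depend on the arc system. Moreover, even for knots, the homotopies of Theorem~\ref{thm:main} cannot always be chosen $\F[u,v]$-linear.
\item[(b)] Let $\ZZ$ be $H_*(\CC)$ or one of the $\HF^\star$. Let $\ZZ'$ be a functor to abelian groups, defined on non-empty links in $S^3$ and on all link cobordisms in $[0,1]\times S^3$. Every family of homomorphisms $\eta:\ZZ\to\ZZ'$ which is natural for the cobordisms in $\Links$ kills all $v$-torsion. Consequently $\ZZ$ neither extends to such a functor nor embeds in one.
\end{enumerate}
\end{thm}

Outside the kernel we can describe the dependence on the decoration completely, for all of Zemke's decorations. These are dividing sets $\Gamma$, which split $S$ into subsurfaces $S_\ws$ and $S_\zs$. Put $\Ws=\ws\cup\ws'$, and take homology with coefficients in $\F$. If every component of $S_\ws$ meets $\Ws$, let
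\[
c(\Gamma)\in{\textstyle\bigwedge^*}H_1(S,\Ws)
\]
be the wedge product of the images of a basis of $H_1(S_\ws,\Ws)$. Otherwise let $c(\Gamma)=0$.

\begin{thm}\label{thm:exterior}
Let $(X,S)$ be any link cobordism between pointed links such that $S$ has no closed components, and let $\ft\in\Spinc(X)$. There is a unique $\F$-linear map $\mathcal F$ from $\bigwedge^*H_1(S,\Ws)$ to the $\F[u,v]$-linear homotopy classes of maps $\CFL^-(Y,\LL,\ft|_Y)\to\CFL^-(Y',\LL',\ft|_{Y'})$ such that Zemke's map for every dividing set $\Gamma$ equals $\mathcal F(c(\Gamma))$. For $(S\times D^2,S\times\{0\})$, regarded as a cobordism from the empty link, $\mathcal F$ is injective.
\end{thm}

In particular $\ff_{X,S,A,\ft}$ depends only on the wedge product of the mod $2$ homology classes of the arcs of $A$. Finally, the compression formula \cite[Theorem 1.6]{Ef} holds at the chain level.

\begin{thm}\label{thm:compression}
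Suppose that $(X,S_D)$ lies in $\Links^+$ and is obtained from $(X,S)$ by compression along a disk $D$. Then $F_{X,S,\ft}\simeq v\,F_{X,S_D,\ft}$ and $\fg^\star_{X,S,\ft}=v\,\fg^\star_{X,S_D,\ft}$.
\end{thm}

The main new idea is to allow basepoints in $\ws'$ on which no arc ends. Deleting an arc from a system is then the same as precomposing with a quasi-stabilization, and any two arc systems are related by deleting and adding arcs. Therefore a theory in which quasi-stabilization is invertible cannot see the decoration. This replaces the holomorphic quadrilateral argument of \cite[Theorem 4.4]{Ef}, which costs a factor of $v$.

The closest earlier work is \cite{Ef}. We know of no improvement of it, and the recent computations in \cite{Mah} still keep track of the dividing set. Zemke \cite[Corollary F]{Z-graph} proved that the maps on the minus Floer homology of singly pointed $3$-manifolds do not depend on the path between the basepoints. We borrow his observation that $d/du$ is a null-homotopy of $\Phi_w$. Decorations by forests appear, for a different purpose, in \cite{JMZ}. The surgery of arcs in Section~\ref{sec:moving} follows Hatcher \cite{Hat}. The combinatorics behind Theorem~\ref{thm:exterior} comes from the sutured TQFT of Honda, Kazez and Mati\'c \cite{HKM}: the reduction to a basis by a quadrangulation is due to Mathews \cite{Mat}, and the exterior algebra model to Fink \cite{Fin}. Juh\'asz and Zemke \cite{JZ} used the bypass relation to compare link Floer maps for different dividing sets.

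\section{Background on decorated link cobordisms}

\subsection{Link Floer complexes and decorated cobordism maps}

We collect here all the Floer theory that we use. As usual, $\CC(Y,\LL,\fs)$ stands for a transitive system of finitely generated free complexes, indexed by Heegaard diagrams. We often drop $Y$, $X$, $S$ and the $\Spinc$ structures from the notation. The differential satisfies $d^2=0$, because all of $\zs$ carries the same variable \cite[Lemma 2.1]{Z-quasi}. The matrix of $\Phi_w$ is the derivative of the matrix of $d$ with respect to $u_w$. It is a natural chain map, and $u_w\simeq u_{w'}$ whenever $w$ and $w'$ lie on the same component of $L$ \cite[Lemmas 3.1 and 3.2]{Z-quasi}.

A \emph{dividing set} on a link cobordism between pointed links is a properly embedded $1$-manifold $\Gamma\subset S$ which meets every component of $S$ and splits $S$ into subsurfaces $S_\ws\supset\ws\cup\ws'$ and $S_\zs\supset\zs\cup\zs'$. Each component of $\partial S-\Gamma$ must contain exactly one basepoint. Let $R$ be a polynomial ring over $\F[v]$. Color $S_\zs$ by $v$, and each component of $S_\ws$ by one of the other variables of $R$. Zemke \cite{Z-tqft} defines an $R$-linear chain map
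\[
F_\Gamma:\CC(\LL)\otimes_{R_\LL}R\to\CC(\LL')\otimes_{R_{\LL'}}R.
\]
For $R=\F[u,v]$ we denote it by $\ff_\Gamma$. These maps have the following properties.

\begin{enumerate}
\item[(P1)] \emph{Functoriality} \cite[Theorems A and B]{Z-tqft}. Up to $R$-linear homotopy, $F_\Gamma$ is invariant under diffeomorphisms and under isotopies of $\Gamma$, is the identity for a product with vertical dividing set, and satisfies \eqref{eq:comp}. By construction, it is compatible with adding, renaming and identifying variables, and disjoint unions give tensor products. The standard pair $(B^4,B^2)$ with one dividing arc gives the generator of the rank one complex of the doubly pointed unknot.

\item[(P2)] \emph{Quasi-stabilization} (\cite[Section 5]{Z-quasi}, \cite[Section 4]{Z-tqft}). Let $\LL^+$ be obtained from $\LL$ by inserting adjacent basepoints $w$ and $z$, and let $w_0\in\ws$ be the other neighbor of $z$. For suitable diagrams, with $C=\CC(\LL)$,
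\begin{equation}\label{eq:stab}
\begin{gathered}
\CC(\LL^+)=C[u_w]\,\theta\oplus C[u_w]\,\xi,\\
d(x\theta)=(dx)\theta,\qquad d(x\xi)=(dx)\xi+(u_w+u_{w_0})x\theta.
\end{gathered}
\end{equation}
On the product cobordisms between $\LL$ and $\LL^+$, consider the dividing sets which are vertical except for one arc cutting off a half-disk around $w$. Their maps are
\[
\Sq^+(x)=x\theta\qquad\text{and}\qquad\Sq^-(x\theta+y\xi)=y.
\]
If the half-disk is around $z$ instead, then $w$ and $w_0$ have the same color, and the maps are
\[
\Tq^+(x)=x\xi\qquad\text{and}\qquad\Tq^-(x\theta+y\xi)=x.
\]
Differentiating \eqref{eq:stab} gives $\Phi_w=\Sq^+\Sq^-$.

\item[(P3)] \emph{The bypass relation} \cite[Lemma 1.4]{Z-sum}. Three dividing sets form a \emph{bypass triple} if they agree outside a disk, and inside it are the three ways of joining six boundary points by three parallel arcs. Then $\ff_{\Gamma_1}+\ff_{\Gamma_2}+\ff_{\Gamma_3}\simeq0$.

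\item[(P4)] \emph{Surfaces in the ball.} Let $(B^4,S)$ go from the empty link to $(S^3,\LL)$. Give each $u_w$ bidegree $(-2,0)$ and $v$ bidegree $(0,-2)$. The class of $F_\Gamma(1)$ is homogeneous, and its bidegree is $(\chi(S_\ws),\chi(S_\zs))$ plus a constant depending only on $\LL$ \cite[Theorem 1.4 and Section 2]{Z-gr}. After setting $v=1$, the class of $\ff_\Gamma(1)$ depends only on $S_\ws\subset B^4$ \cite[Corollary E]{Z-tqft}.
\end{enumerate}

Theorems~\ref{thm:main} and~\ref{thm:kernel} do not use (P3) or (P4).

\subsection{Arc systems and their maps}\label{sec:arcs}

Let $A$ be an arc system from $\LL$ to $\LL'$. Define $\Gamma_A$ by taking $S_\ws$ to be a regular neighborhood of $A\cup\ws'$. Thus $S_\ws$ has a strip for each arc and a half-disk for each unused point of $\ws'$. Since every component of $S$ meets $L'$, this is a dividing set.

Each component of $S_\ws$ contains exactly one $w'\in\ws'$, and we color it by $u_{w'}\in R_{\LL'}$. The arcs define an injection $\iota_A:\ws\to\ws'$, and hence an inclusion $R_\LL\to R_{\LL'}$. We let $F_A=F_{X,S,A,\ft}$ be the composition
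\[
\CC(\LL)\longrightarrow\CC(\LL)\otimes_{R_\LL}R_{\LL'}\xrightarrow{\ F_{\Gamma_A}\ }\CC(\LL'),
\]
and we put $\ff_A=\ff_{\Gamma_A}$. For example, the system $[0,1]\times\ws$ from $\LL$ to $\LL^+$ on the product cobordism gives $\Sq^+$.

\begin{rmk}
In \cite{Ef} the union of the strips is labeled by $\zs$. However, the maps there commute with every $\Phi_w$ \cite[Lemma 3.6]{Ef}, and a tube in the complement of the strips contributes a factor of $v$. In the conventions of \cite{Z-tqft} this corresponds to strips of type $\ws$, as here.
\end{rmk}

Suppose that $A_1\subset S_1$ goes from $\LL$ to $\LL'$ and $A_2\subset S_2$ goes from $\LL'$ to $\LL''$. Let $A_2\circ A_1$ be the union of those components of $A_1\cup A_2$ which meet $L$. It is an arc system from $\LL$ to $\LL''$ on $S_1\cup S_2$.

\begin{lem}\label{lem:comp}
The maps $F_A$ satisfy \eqref{eq:comp} up to $\F[v]$-linear homotopy, with $A_2\circ A_1$ on the right-hand side. The maps $\ff_A$ do so up to $\F[u,v]$-linear homotopy.
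\end{lem}
\begin{proof}
Extend the scalars of $F_{\Gamma_{A_1}}$ to $R_{\LL''}$ and apply (P1). It remains to compare $\Gamma_{A_1}\cup\Gamma_{A_2}$ with $\Gamma_{A_2\circ A_1}$. The $\ws$ subsurface of the former is a regular neighborhood of $A_1\cup A_2\cup\ws''$. An arc of $A_2$ which does not continue an arc of $A_1$ has a free end in the interior of $S_1\cup S_2$. Its neighborhood can therefore be shrunk, by an isotopy supported near the arc, to a half-disk around its other end. So the two colored dividing sets are isotopic.
\end{proof}

\subsection{Moving between arc systems}\label{sec:moving}

\begin{thm}\label{thm:moving}
Let $(X,S):(Y,L)\to(Y',L')$ be in $\Links^+$.
\begin{enumerate}
\item[(a)] A finite family of disjoint arcs from $L$ to $L'$ can be enlarged by a disjoint arc starting at any prescribed point of $L$ not on the family. In particular, every such family lies in an arc system.
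\item[(b)] Any two arc systems on $S$ are joined by a finite sequence of arc systems in which, of any two consecutive terms, one contains the other.
\end{enumerate}
\end{thm}
\begin{proof}
(a) A component of the complement of the family is either a component of $S$ or runs along one side of an arc of the family. In both cases it meets $L'$, so the new arc can be drawn inside it.

(b) Call two systems \emph{related} if they are joined by such a sequence. Disjoint systems are related through their union. Given $A$ and $B$, we may therefore replace $B$ by a generic parallel copy. Then $A$ and $B$ are transverse and have no common endpoint. We use induction on $|A\cap B|$, the case $A\cap B=\emptyset$ being settled.

Let $b$ be an arc of $B$ which meets $A$. Let $p$ be the point of $b\cap A$ closest to $L'$ along $b$, and let $a$ be the arc of $A$ through $p$. Let $a_0$ be the segment of $a$ from $L$ to $p$, and $b_0$ the segment of $b$ from $p$ to $L'$. Since $b_0\cap A=\{p\}$, the union $a_0\cup b_0$ is an embedded arc with a corner at $p$. Push it off itself slightly, to the side of the quadrant between $a_0$ and $b_0$, and call the result $a'$.

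Near $p$ and along $b_0$, the arc $a'$ misses both $A$ and $B$. Along $a_0$ it misses $A$, and it meets $B$ once for each point of $(a_0-\{p\})\cap B$. It starts on the same component of $L$ as $a$. Hence $A'=(A-a)\cup a'$ is an arc system with $|A'\cap B|<|A\cap B|$. Since $A\subset A\cup a'\supset A'$, the induction is complete.
\end{proof}

\section{The link cobordism TQFT}

\subsection{Forgetting the decoration}

By an \emph{arc theory} we mean a TQFT for pointed links and for cobordisms in $\Links^+$ equipped with arc systems. Thus it has objects $\ZZ(\LL)$ and diffeomorphism invariant morphisms $\ZZ(A):\ZZ(\LL)\to\ZZ(\LL')$, both indexed by $\Spinc$ structures. These satisfy \eqref{eq:comp}, and the vertical system from $\LL$ to itself gives the identity.

\begin{prop}\label{prop:descent}
Let $\ZZ$ be an arc theory in which the system $[0,1]\times\ws$ from $\LL$ to $\LL^+$ always gives an isomorphism. Then the objects $\ZZ(\LL)$ for the pointings of a link are canonically isomorphic. Under these isomorphisms $\ZZ(A)$ depends only on $(X,S,\ft)$, and the result is a TQFT on $\Links^+$.
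\end{prop}
\begin{proof}
For two pointings of $L$, write $\LL_1\le\LL_2$ if $\ws_1\subset\ws_2$. Any two pointings have a common upper bound. For $\LL_1\le\LL_2$, let $\sigma_{12}$ be the morphism of the system $[0,1]\times\ws_1$ from $\LL_1$ to $\LL_2$. Then $\sigma_{11}=\Id$ and $\sigma_{23}\sigma_{12}=\sigma_{13}$. If $\ws_1=\ws_2$, it follows that $\sigma_{12}$ and $\sigma_{21}$ are inverse to each other. In general $\LL_2$ is reached from $\LL_1$ by changes of $\zs$ and by quasi-stabilizations, so every $\sigma_{12}$ is an isomorphism. We identify all the $\ZZ(\LL)$ with the colimit $\ZZ(L)$ of this directed system of isomorphisms.

Now let $A\subset B$ be arc systems on $S$, going from $\LL_1$ to $\LL_1'$ and from $\LL_2$ to $\LL_2'$ respectively, with $\LL_1'\le\LL_2'$. Then $\LL_1\le\LL_2$, and
\begin{equation}\label{eq:key}
\ZZ(B)\circ\sigma_{12}=\sigma_{12}'\circ\ZZ(A).
\end{equation}
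Indeed, after a collar is absorbed, each side is the morphism of $(X,S,\ft)$ with the system $A$, regarded as going from $\LL_1$ to $\LL_2'$. The sum in \eqref{eq:comp} has one term because one piece is a product.

Taking $B=A$ in \eqref{eq:key} shows that the morphism $\ZZ(L)\to\ZZ(L')$ defined by $A$ does not depend on the pointings. The general case shows that it is unchanged when $A$ is enlarged. By Theorem~\ref{thm:moving}(b) it is the same for all arc systems, and by Theorem~\ref{thm:moving}(a) an arc system exists.

Products clearly give identities. For composable cobordisms, choose an arc system $A_1$ on $S_1$ and a pointing $\LL'$ with $A_1\cap L'\subset\ws'$. By Theorem~\ref{thm:moving}(a) there is an arc system $A_2$ on $S_2$ with $A_2\cap L'=\ws'$. The composition law for $A_1$ and $A_2$ then gives \eqref{eq:comp}.
\end{proof}

\subsection{The full link Floer complex}

The next lemma is the standard reason why the minus complexes do not depend on the number of basepoints.

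\begin{lem}\label{lem:equiv}
The map $\Sq^+:\CC(\LL)\to\CC(\LL^+)$ is a homotopy equivalence over $R_\LL$, and hence over $\F[v]$.
\end{lem}
\begin{proof}
Put $t=u_w+u_{w_0}$, so that $C[u_w]=\bigoplus_{k\ge0}t^kC$. By \eqref{eq:stab}, as a complex over $R_\LL$,
\[
\CC(\LL^+)=C\theta\ \oplus\ \bigoplus_{k\ge0}\Big(t^kC\xi\xrightarrow{\ t\ }t^{k+1}C\theta\Big).
\]
The map $\Sq^+$ is the inclusion of the first summand. Every other summand is the mapping cone of an isomorphism, and so is contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:comp}, the complexes $\CC(\LL)$ and the maps $F_A$ form an arc theory with values in the homotopy category of $\F[v]$-complexes. Lemma~\ref{lem:equiv} shows that Proposition~\ref{prop:descent} applies. This gives $\CC(Y,L,\fs)$, the maps $F_{X,S,\ft}$ and the composition law.

We have $\CC(\LL_1\amalg\LL_2)=\CC(\LL_1)\otimes_{\F[v]}\CC(\LL_2)$ and $F_{A_1\amalg A_2}\simeq F_{A_1}\otimes F_{A_2}$ by (P1). This applies in particular to the identifications $\sigma_{12}$, and proves the claim about disjoint unions.

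Let $u_K$ be multiplication by $u_w$ for any $w\in\ws\cap K$. Its homotopy class does not depend on $w$, and it commutes with the maps $\sigma_{12}$. Suppose that $K$ and $K'$ lie on the same component of $S$. By Theorem~\ref{thm:moving}(a), some arc system $A$ contains an arc from a point $w\in K$ to a point $w'\in K'$. Then $F_Au_w=u_{w'}F_A$ by the definition of $F_A$.
\end{proof}

\subsection{The kernel of the basepoint action}

\begin{lem}\label{lem:phi}
Let $A$ go from $\LL$ to $\LL'$, and let $w'\in\ws'$. If $w'=\iota_A(w)$, then $\Phi_{w'}\ff_A\simeq\ff_A\Phi_w$. If $w'$ is not in the image of $\iota_A$, then $\Phi_{w'}\ff_A\simeq0$. Both homotopies are $\F[u,v]$-linear.
\end{lem}
\begin{proof}
Write $F=F_{\Gamma_A}$. The identity $d'F+Fd=0$ is an identity of matrices over $R_{\LL'}$. Denoting the derivative with respect to $u_{w'}$ by a dot, we obtain
\[
\Phi_{w'}F+F\dot d=d'\dot F+\dot Fd.
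\]
Here $\dot d=\Phi_w$ in the first case. In the second case $d$ does not involve $u_{w'}$, so $\dot d=0$. Now set all the variables $u_{w''}$, $w''\in\ws'$, equal to $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Let $E$ be any additive functor from the homotopy category of $\F[u,v]$-complexes to a category of modules, and put
\[
\ZZ_E(\LL)=\bigcap_{w\in\ws}\ker E(\Phi_w)\ \subset\ E(\CFL^-(\LL)).
\]
By Lemma~\ref{lem:phi}, $E(\ff_A)$ maps $\ZZ_E(\LL)$ into $\ZZ_E(\LL')$. So $\ZZ_E$ is an arc theory.

Consider a quasi-stabilization with new basepoints $w$ and $z$. By \eqref{eq:stab}, the complex $\CFL^-(\LL^+)$ is the direct sum of two copies of $\CFL^-(\LL)$. The map $\Sq^+$ includes the first copy and $\Sq^-$ projects onto the second. Since $\Phi_w=\Sq^+\Sq^-$, the map $E(\Sq^+)$ is injective with image $\ker E(\Phi_w)$. By Lemma~\ref{lem:phi} it commutes with the actions of the old basepoints. Hence it is an isomorphism from $\ZZ_E(\LL)$ to $\ZZ_E(\LL^+)$, and Proposition~\ref{prop:descent} applies to $\ZZ_E$. The choice $E=H_*(-\otimes\Ab^\star)$ gives the TQFT $\HF^\star$.

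For \eqref{eq:difference}, put $C=\CFL^-(\LL)$ and consider the complex
\[
T=C\oplus\bigoplus_{w\in\ws}C,\qquad d_T\big(x,(y_w)_w\big)=\big(dx,(\Phi_wx+dy_w)_w\big).
\]
Let $E$ send a complex to the homotopy classes of maps from $T$ into it. Let $\pi:T\to C$ be the projection onto $x$. The projection onto $y_w$ is a null-homotopy of $\Phi_w\pi$, so $[\pi]\in\ZZ_E(\LL)$. By Proposition~\ref{prop:descent},
\[
(\ff_A+\ff_B)\pi=d'H+Hd_T
\]
for some $\F[u,v]$-linear map $H\big(x,(y_w)_w\big)=H_0x+\sum_wG_wy_w$. On the summand of $y_w$, this equation says that $G_w$ is a chain map. On the first summand it says
\[
\ff_A+\ff_B=d'H_0+H_0d+\sum_wG_w\Phi_w.
\]

Finally, suppose that $\ws=\{w\}$. Let $\partial_u:C\to C$ differentiate the coefficients of the generators. The Leibniz rule gives $\Phi_w=d\partial_u+\partial_ud$. In characteristic two $\partial_u$ is $\F[u^2,v]$-linear, so $G_w\Phi_w$ is null-homotopic over this ring.
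\end{proof}

\begin{rmk}
On $\CC(\LL)$ the derivative with respect to $u_w$ is likewise a null-homotopy of $\Phi_w$. So the reduction map $H_*(\CC)\to\HFL^\star$ takes values in $\HF^\star$, and it is a natural transformation between the two TQFTs.
\end{rmk}

\section{Dependence on the decoration}

In this section all complexes and homotopies are over $\F[u,v]$.

\subsection{Necks and the basepoint action}

Let $O$ denote $S^3$ with a doubly pointed unknot. Given two interior points of a dividing set, remove small $4$-balls around them, and glue in $[0,1]\times O$ with its vertical dividing set, respecting orientations and the types of the regions. We call this \emph{adding a neck}. It does not change the set of $\Spinc$ structures.

\begin{lem}\label{lem:neck}
Adding a neck does not change the homotopy class of $\ff_\Gamma$.
\end{lem}
\begin{proof}
The complexes of $O$ and $-O$ are both $\F[u,v]$ with zero differential. As a cobordism from the empty link to $-O\amalg O$, the neck gives an element $n\in\F[u,v]$. As a cobordism from $O\amalg-O$ to the empty link it gives an element $n'$. Gluing the two along $-O$ gives the identity cobordism of $O$, so $n'n=1$. Hence $n=1$, which by (P1) is also the element given by the two balls. Now compose with the map of the complement of the balls.
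\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Form $\LL^+$ by inserting $z$ and $w$ next to $w_0$, as in (P2). On the product cobordism from $\LL$ to $\LL^+$, let $A_0=[0,1]\times\ws$. Let $A_1$ be obtained from $A_0$ by sliding the outgoing end of the arc through $w_0$ across $z$ to $w$.

Since $\ff_{A_0}=\Sq^+$, we have $\Sq^-\ff_{A_0}=0$. The dividing set of $\Tq^-\ff_{A_1}$ is isotopic to the vertical one, so $\Tq^-\ff_{A_1}\simeq\Id$. By (P2) and Lemma~\ref{lem:phi},
\[
\Sq^-\ff_{A_1}=\Tq^-\Phi_w\ff_{A_1}\simeq\Tq^-\ff_{A_1}\Phi_{w_0}\simeq\Phi_{w_0}.
\]

Take the cobordism which induces $\Sq^-$, and add a neck from the edge of the half-disk around $w$ to an edge of the strip through $w_0$. By Lemma~\ref{lem:neck} the resulting cobordism $M$ still induces $\Sq^-$. In $M$, the half-disk and the strip are joined into one disk, which contains the incoming basepoints $w_0$ and $w$ and the outgoing basepoint $w_0$.

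Precomposing with $A_0$ or $A_1$ caps one incoming end of this disk with a half-disk, and extends the other by a strip. In either case the disk becomes a single strip from $w_0$ to $w_0$. We thus obtain two arc systems from $\LL$ to $\LL$ on the same surface in $([0,1]\times Y)\#(S^1\times S^3)$, with maps $0$ and $\Phi_{w_0}$.

Together with Theorem~\ref{thm:kernel}, this gives the description of $\HF^\star$. For the doubly pointed trefoil, $\Phi_{w_0}$ is non-zero on $\HFL^\wedge$, so it is not null-homotopic over $\F[u,v]$.
\end{proof}

\subsection{General dividing sets}

We now prove Theorem~\ref{thm:exterior}. Fix $S$ without closed components, and put $\Ws=\ws\cup\ws'$ and $\Zs=\zs\cup\zs'$. A \emph{bypass function} is a map from the isotopy classes of dividing sets on $S$ to an $\F$-vector space which sums to zero on every bypass triple. The two lemmas below are versions of results in \cite{Mat,Fin}. We include their proofs.

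We first construct a quadrangulation. Call a disk component of $S$ with only two basepoints a \emph{bigon}. Choose disjoint properly embedded arcs $\beta_1,\dots,\beta_N$ missing $\Ws$ which cut $S$ into disks, each containing exactly one point of $\Ws$. Then
\[
N=|\Ws|-\chi(S)=\dim H_1(S,\Ws).
\]
Slide the ends of these arcs along $\partial S-\Ws$ to the points of $\Zs$. Each piece other than a bigon becomes a polygon with one vertex in $\Ws$ and the rest in $\Zs$. The diagonals from the vertex in $\Ws$ cut it into triangles, each having one $\beta_i$ as a side. Erasing $\beta_i$ merges two triangles into a square $Q_i$. So $S$ is divided into bigons and $N$ squares, and every edge joins $\Ws$ to $\Zs$.

Let $e_i$ be the diagonal of $Q_i$ with ends in $\Ws$. Since $e_i\cdot\beta_j=\delta_{ij}$, the $e_i$ form a basis of $H_1(S,\Ws)$. For $I\subset\{1,\dots,N\}$, let $\Gamma_I$ be the dividing set for which $S_\ws$ is a regular neighborhood of $\Ws\cup\bigcup_{i\in I}e_i$. Then the elements
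\begin{equation}\label{eq:basis}
c(\Gamma_I)=\bigwedge_{i\in I}e_i
\end{equation}
form a basis of $\bigwedge^*H_1(S,\Ws)$.

\begin{lem}\label{lem:span}
A bypass function $\varphi$ which vanishes on every $\Gamma_I$ is zero.
\end{lem}
\begin{proof}
First suppose that $\Gamma$ has a component bounding a disk, and choose an innermost one. Draw an arc across this disk and through the surrounding region to another component of $\Gamma$. There is such a component because $S$ has no closed components. A neighborhood of the arc determines a bypass triple. In each of the two other members, one half of the disk becomes a finger on the other component, and the other half remains a disk. These two members are isotopic to each other, so $\varphi(\Gamma)=0$.

Now let $\Gamma$ be arbitrary, and make it transverse to the edges. It meets each edge an odd number of times, and each boundary edge once. If it meets an edge at least three times, take a thin disk around a segment containing three consecutive intersections. The two other members of the resulting triple have two fewer intersections with the edges. By induction, it suffices to treat the case in which $\Gamma$ meets each edge once.

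If some square or bigon contains a closed component, then $\varphi(\Gamma)=0$ by the first paragraph. Otherwise $\Gamma$ consists of one arc in each bigon and two arcs in each square. The latter cut off either both $\Ws$ corners or both $\Zs$ corners, so $\Gamma$ is isotopic to some $\Gamma_I$.
\end{proof}

\begin{lem}\label{lem:c}
The map $c$ is a bypass function.
\end{lem}
\begin{proof}
Let $\Gamma_1,\Gamma_2,\Gamma_3$ be a bypass triple with disk $\Delta$. The circle $\partial\Delta$ meets $S_\ws$ in three arcs. Let $P$ agree with $S_\ws$ outside $\Delta$, and consist inside $\Delta$ of three half-disks along these arcs. Choose points $x_1,x_2,x_3$ on the inner edges of the half-disks.

For $\{i,j,k\}=\{1,2,3\}$, the $\ws$ subsurface of $\Gamma_k$ retracts onto $P\cup\epsilon_k$, where $\epsilon_k\subset\Delta$ is an arc from $x_i$ to $x_j$. The cycle $\epsilon_1+\epsilon_2+\epsilon_3$ bounds in $\Delta$. Put $V=H_0(P,\Ws)$ and $\delta_k=[x_i]+[x_j]\in V$. There is an exact sequence
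\[
0\to H_1(P,\Ws)\to H_1(P\cup\epsilon_k,\Ws)\to\F\xrightarrow{\ \delta_k\ }V\to H_0(P\cup\epsilon_k,\Ws)\to0.
\]
Let $\omega$ be the wedge product of the images in $H_1(S,\Ws)$ of a basis of $H_1(P,\Ws)$. There are three cases.

If $\dim V\ge2$, then every $c(\Gamma_k)$ vanishes. If $V=\F$, then $c(\Gamma_k)=\delta_k\omega$, and $\delta_1+\delta_2+\delta_3=0$. If $V=0$, choose paths $\lambda_i$ in $P$ from $x_i$ to $\Ws$. Then $c(\Gamma_k)=\omega\wedge[\lambda_i+\epsilon_k+\lambda_j]$, and the three classes in brackets add up to zero. In each case $\sum_kc(\Gamma_k)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exterior}]
By \eqref{eq:basis} there is a unique linear map $\mathcal F$ with $\mathcal F(c(\Gamma_I))=[\ff_{\Gamma_I}]$ for all $I$. By (P3) and Lemma~\ref{lem:c}, the map $\Gamma\mapsto[\ff_\Gamma]+\mathcal F(c(\Gamma))$ is a bypass function. It is zero by Lemma~\ref{lem:span}.

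Now let $X=S\times D^2$. Move the ends of the interior edges slightly so that the edges become disjoint, and cut along them. This exhibits $(X,S)$ as a union of standard pairs $(B^4,B^2)$, one for each square or bigon, together with $1$-handles. Each $1$-handle contains a band, in which every $\Gamma_I$ is the core arc. Let $M$ be the decorated cobordism formed by these $1$-handles. It does not depend on $I$.

The two dividing sets on a square are obtained from the disk with one dividing arc by composing with $\Sq^+$ and with $\Tq^+$. They therefore give $\theta$ and $\xi$. So the restrictions of the $\Gamma_I$ to the balls give a basis $\{b_I\}$ of the complex of their boundary, whose differential is zero, and $\ff_{\Gamma_I}(1)$ is homologous to $\ff_M(b_I)$.

The double of $M$ along its outgoing end is a product with one neck for each $1$-handle, and it has a single $\Spinc$ structure. By Lemma~\ref{lem:neck} it induces the identity. Hence $\ff_M$ is injective on homology, and the classes $\mathcal F(c(\Gamma_I))$ are linearly independent.
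\end{proof}

\section{Basic properties and examples}

\subsection{Two examples}

\begin{ex}\label{ex:unlink}
The two-component unlink $U_2\subset S^3$, with two basepoints on each component, has a diagram on the sphere with two generators $\theta^\pm$. Its differential is given by $d\theta^+=0$ and $d\theta^-=v(u_1+u_2)\theta^+$. Thus
\[
H_*(\CC(S^3,U_2))=\frac{\F[u_1,u_2,v]}{(v(u_1+u_2))}\,\theta^+,\qquad\text{while}\qquad\HF^-(S^3,U_2)=\F[u,v]\,\theta^+.
\]
\end{ex}

\begin{ex}\label{ex:eight}
The complex of the figure-eight knot has generators $x,x_0,x_1,y_0,y_1$, and its non-zero differentials are
\[
dx_1=vx_0,\qquad dy_0=ux_0,\qquad dy_1=vy_0+ux_1;
\]
see \cite[Section 5.2]{Ef}. So $\Phi_wy_0=x_0$ and $\Phi_wy_1=x_1$, and
\[
H_*(\CC)=\HF^-=\F[u,v]\,x\oplus\F x_0,\qquad\HF^\circ=\F[v]\,x\oplus\F x_0,\qquad\HF^\wedge=\langle x,x_0,x_1\rangle_\F.
\]
In each of these groups $x_0$ is a non-zero class killed by $v$. The weak groups are generated by $vx$, and agree with those of the unknot.
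\end{ex}

\subsection{Compression along a disk}

The surfaces $S$ and $S_D$ of Theorem~\ref{thm:compression} agree outside a $4$-ball $B$ and near its boundary, which they meet in $U_2$. Inside $B$, the surface $S$ is an annulus and $S_D$ is the standard pair of disks.

\begin{proof}[Proof of Theorem~\ref{thm:compression}]
Regard the annulus and the pair of disks as cobordisms from the empty link to $(S^3,U_2)$, with the empty arc system. Let $a$ and $b$ be the resulting classes in the first module of Example~\ref{ex:unlink}.

The pair of disks is formed by joining two standard pairs $(B^4,B^2)$ with a $1$-handle away from the surface. The map of this $1$-handle is by definition $1\mapsto\theta^+$ \cite[Section 5]{Z-tqft}, so $b=\theta^+$. The two surfaces have the same $S_\ws$, while $\chi(S_\zs)$ is smaller by two for the annulus. By the first part of (P4), $a$ is $0$ or $v\theta^+$. By the second part, $a$ and $b$ agree after setting $u_1=u_2$ and $v=1$, and there $b$ is non-zero. Hence $a=vb$.

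The complement of the interior of $B$ is a cobordism from $(Y,L)\amalg(S^3,U_2)$ to $(Y',L')$. It lies in $\Links^+$, because removing disks from $S_D$ disconnects no component. Choose an arc system on it with one arc from each component of $U_2$, and let $A$ consist of the arcs which start on $L$. Lemma~\ref{lem:comp} and the equality $a=vb$ give
\[
F_{X,S,A,\ft}\simeq v\,F_{X,S_D,A,\ft}\qquad\text{and}\qquad\ff_{X,S,A,\ft}\simeq v\,\ff_{X,S_D,A,\ft}.
\]
The claim follows from Theorems~\ref{thm:main} and~\ref{thm:kernel}.
\end{proof}

\subsection{Capping off a component}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Let $x\in\ZZ(S^3,L)$ satisfy $v^kx=0$. Let $U_k$ be a $k$-component unlink split from $L$. Let $S_0:L\to L\amalg U_k$ be the product cobordism together with $k$ standard disks. Join each disk to $[0,1]\times L$ by an unknotted tube, and call the result $S_1$. Then $S_0$ is in $\Links^+$ and $S_1$ is in $\Links$. By Theorem~\ref{thm:compression},
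\[
\ZZ(S_1)(x)=v^k\ZZ(S_0)(x)=0.
\]
Let $S_2:L\amalg U_k\to L$ cap off $U_k$ with standard disks. Then $S_2\circ S_1$ is the connected sum of $[0,1]\times L$ with $k$ unknotted spheres, so it is isotopic to the product. Therefore
\[
\eta(x)=\ZZ'(S_2)\,\ZZ'(S_1)\,\eta(x)=\ZZ'(S_2)\,\eta\big(\ZZ(S_1)(x)\big)=0.
\]
By Example~\ref{ex:eight}, each of the theories $\ZZ$ has non-zero $v$-torsion. So $\eta$ cannot be injective.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AE} A. Alishahi and E. Eftekhary, \emph{Tangle Floer homology and cobordisms between tangles}, J. Topol. 13 (2020).

\bibitem{Ef} E. Eftekhary, \emph{A Heegaard-Floer TQFT for link cobordisms}, arXiv:2406.14311.

\bibitem{Fin} E. Fink, \emph{Combinatorial sutured TQFT as exterior algebra}, arXiv:1210.0238.

\bibitem{Hat} A. Hatcher, \emph{On triangulations of surfaces}, Topology Appl. 40 (1991).

\bibitem{HKM} K. Honda, W. Kazez and G. Mati\'c, \emph{Contact structures, sutured Floer homology and TQFT}, arXiv:0807.2431.

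\bibitem{Juh} A. Juh\'asz, \emph{Cobordisms of sutured manifolds and the functoriality of link Floer homology}, Adv. Math. 299 (2016).

\bibitem{JMZ} A. Juh\'asz, M. Miller and I. Zemke, \emph{Transverse invariants and exotic surfaces in the 4-ball}, Geom. Topol. 25 (2021).

\bibitem{JTZ} A. Juh\'asz, D. Thurston and I. Zemke, \emph{Naturality and mapping class groups in Heegaard Floer homology}, Mem. Amer. Math. Soc. 273 (2021).

\bibitem{JZ} A. Juh\'asz and I. Zemke, \emph{Stabilization distance bounds from link Floer homology}, arXiv:1810.09158.

\bibitem{Mah} R. Mahkam, \emph{Grid triples, link cobordisms in $\overline{\mathbb{CP}}{}^2$ and the computation of Heegaard-Floer TQFT}, arXiv:2611.03714.

\bibitem{Mat} D. Mathews, \emph{Itsy bitsy topological field theory}, arXiv:1201.4584.

\bibitem{OS-knot} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. 186 (2004).

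\bibitem{OS-link} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. 8 (2008).

\bibitem{Ras} J. Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.

\bibitem{Sar} S. Sarkar, \emph{Moving basepoints and the induced automorphisms of link Floer homology}, Algebr. Geom. Topol. 15 (2015).

\bibitem{Z-quasi} I. Zemke, \emph{Quasi-stabilization and basepoint moving maps in link Floer homology}, Algebr. Geom. Topol. 17 (2017), arXiv:1604.04316.

\bibitem{Z-tqft} I. Zemke, \emph{Link cobordisms and functoriality in link Floer homology}, J. Topol. 12 (2019), arXiv:1610.05207.

\bibitem{Z-gr} I. Zemke, \emph{Link cobordisms and absolute gradings on link Floer homology}, Quantum Topol. 10 (2019), arXiv:1701.03454.

\bibitem{Z-sum} I. Zemke, \emph{Connected sums and involutive knot Floer homology}, Proc. Lond. Math. Soc. 119 (2019), arXiv:1705.01117.

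\bibitem{Z-graph} I. Zemke, \emph{Graph cobordisms and Heegaard Floer homology}, Geom. Topol. 30 (2026), 389--528, arXiv:1512.01184.

\end{thebibliography}
\end{document}
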